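\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\pf}{\medskip\noindent\textit{Proof:} }
\newcommand{\done}{$\lozenge$\medskip}

\title{Nearly-K\"{a}hler $6$-Manifolds of Cohomogeneity Two:\\ A Short Proof of Local Existence and Generality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Madnick sorted the cohomogeneity-two nearly-K\"{a}hler $6$-manifolds with coisotropic principal orbits into three types, restricted the acting group, and showed with the help of computer algebra that each type depends locally on $2$ functions of $1$ variable. We prove these results by hand, with a single existence argument for all three types.

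The argument also shows that the groups which occur are exactly the unimodular non-abelian Lie groups of dimension $4$. For each of them, the invariant structures are parametrized by a suitable basis of the Lie algebra and one complex-valued function along a geodesic.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textit{nearly-K\"{a}hler structure} on a connected $6$-manifold $M$ is an $\SU(3)$-structure $(g,J,\Omega,\Upsilon)$ with
\begin{align*}
d\Omega & = 3\Im\Upsilon \\
d\Re\Upsilon & = 2\,\Omega\wedge\Omega.
\end{align*}
These equations say that the cone over $M$ carries a parallel $\mathrm{G}_2$-structure \cite{Bar}. Examples have been sought mainly by imposing symmetry. Foscolo and Haskins \cite{FH} found compact ones of cohomogeneity one, and a recent preprint of Zhou \cite{Zhou} constructs compact ones of cohomogeneity two by gluing. The local theory in cohomogeneity two is due to Madnick \cite{Mad}. Our purpose is to give a short proof of his two main theorems.

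\subsection{Methods and Main Results}

Throughout, $G$ is a connected closed subgroup of the isometry group of $M$ that preserves $(J,\Omega,\Upsilon)$ and has $4$-dimensional principal orbits. Such an orbit is \textit{coisotropic} if $\Omega\wedge\Omega$ restricts to zero on it.

\stmt{Theorem 1.1 (Madnick)}

(a) Completeness of $M$ forces the principal orbits to be coisotropic.

(b) When the principal orbits are coisotropic, $G$ is non-abelian of dimension $4$.

(c) When $M$ is complete, $G$ and its principal orbits are finite quotients of $\mathbb{S}^3\times\mathbb{S}^1$.

\medskip

Structures with coisotropic principal orbits fall into Types I, II and III, whose definitions we recall in \S4.2. Let $\mathrm{H}_3$ be the real Heisenberg group.

\stmt{Theorem 1.2 (Madnick)} Each of the following classes of nearly-K\"{a}hler structures is locally non-empty and depends on $2$ arbitrary functions of $1$ variable.

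(a) Type I. Here $G$ is a discrete quotient of $\mathrm{H}_3\times\R$, and the metric is incomplete.

(b) Type II. Here $G$ is solvable, and the metric is incomplete.

(c) Type III, with $G$ a finite quotient of $\mathbb{S}^3\times\mathbb{S}^1$.

\medskip

The proof in \cite{Mad} applies Cartan's Third Theorem. Its integrability conditions include $80$ quadratic equations in $55$ unknowns. They are treated separately for each Type, and each treatment relies on \textsc{Maple}. We avoid these equations by fixing the Lie algebra $\g$ first, so that the Jacobi identity is built in, and by solving a Cauchy problem.

To state the outcome, call a basis $(e_3,e_4,e_5,e_6)$ of $\g$ \textit{admissible} if
$$[e_4,e_5]=3e_3.$$
A \textit{marking} of $M$ is a principal point $m$ together with an orthonormal basis $(e_1,e_2)$ of the normal space to its orbit. A \textit{marked germ} is the germ of a marked structure along $Gm$, taken up to $G$-equivariant isomorphisms that respect the marking. In \S3 we attach two pieces of data to a marked germ with coisotropic orbits. One is an admissible basis. The other is a complex-valued function $f$, a component of the second fundamental form of the orbits along the geodesic with initial velocity $e_1$.

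\stmt{Theorem 1.3} Let $G$ be a connected Lie group of dimension $4$.

(a) $G$ acts as above on some nearly-K\"{a}hler $6$-manifold with coisotropic principal orbits if and only if $\g$ is unimodular and non-abelian.

(b) For such $G$, the data give a bijection between marked germs and pairs consisting of an admissible basis of $\g$ and a real-analytic germ $f\colon(\R,0)\to\C$.

\medskip

Admissible bases, markings and automorphisms of $\g$ involve only finitely many constants. Part (b) is therefore an exact form of the statement that the structures depend, modulo diffeomorphism, on $2$ functions of $1$ variable, namely $\Re f$ and $\Im f$. Theorem 1.2 follows once we see which Lie algebras carry which Types.

The proof of (b) has two steps. First, on the hypersurface swept out by the orbits through a normal geodesic, the nearly-K\"{a}hler equations become an ODE for an admissible basis, in which $f$ is free. Second, a solution on the hypersurface extends uniquely to a neighborhood.

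The second step is the invariant version of a known result. The hypersurface equations are the \textit{nearly hypo} equations of Fern\'{a}ndez, Ivanov, Mu\~{n}oz and Ugarte \cite{FIMU}, and Conti \cite[Theorem 19]{Con} proved by Cartan--K\"{a}hler theory that their real-analytic solutions extend. See \cite{CS} and \cite{Bry} for the analogues in special holonomy. We include a direct proof from the Cauchy--Kovalevskaya theorem. Its plan, which is to evolve within the space of structures and recover the constraints afterwards, was used in special holonomy by Stock \cite{Sto} and is familiar from general relativity. The adapted frames, the Types, and the Stokes argument for Theorem 1.1(a) are Madnick's. No result of \cite{Mad} or \cite{Con} is assumed, except that the appendix quotes the notation of \cite{Mad} in order to compare it with ours.

\subsection{Organization}

In \S2 we prove the extension result (Proposition 2.2). In \S3 we derive the ODE and prove Theorem 1.1. In \S4 we prove Theorem 1.3 and deduce Theorem 1.2. The appendix identifies our invariants with those of \cite{Mad}, and recovers the refinement of Theorem 1.2 in which the torsion is prescribed at a point.

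\stmt{Notation} We abbreviate $\omega^i\wedge\omega^j$ to $\omega^{ij}$, and so on. Elements of $\g$ are left-invariant vector fields, and $\delta$ is the exterior derivative on $\Lambda\g^*$, so that $\delta\alpha(X,Y)=-\alpha([X,Y])$. ``Analytic'' means real-analytic. For $z,w\in\C$ we put $\langle z,w\rangle=\Re(z\overline{w})$.

\section{$\SU(3)$-Structures and the Cauchy Problem}

\subsection{Nearly-K\"{a}hler $6$-Manifolds}

An \textit{$\SU(3)$-coframe} is an orthonormal coframe $(\omega^1,\ldots,\omega^6)$ in which
$$\Omega=\omega^{14}+\omega^{25}+\omega^{36},\qquad \Upsilon=\zeta^{123},\qquad\text{where }\zeta^j=\omega^j+i\omega^{j+3}.$$
The dual frame has $Je_j=e_{j+3}$ for $j=1,2,3$, and
$$\Omega\wedge\Upsilon=0,\qquad 3\Im\Upsilon\wedge\Upsilon=-2\Omega^3,\qquad \Omega^2=2\ast\Omega.$$

We use three standard facts about nearly-K\"{a}hler structures. They satisfy $(\nabla_vJ)v=0$ for all $v$ \cite{RC}. The metric is Einstein with positive scalar curvature \cite{Gray}. Finally, they are analytic: an Einstein metric is analytic in harmonic coordinates \cite{DK}, hence so are its Killing fields and the parallel $3$-form on its cone, which determines $(\Omega,\Upsilon)$.

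For an arbitrary $\SU(3)$-structure, define the \textit{error forms}
$$E=d\Omega-3\Im\Upsilon,\qquad F=d\Upsilon-2\Omega^2.$$
The structure is nearly-K\"{a}hler exactly when $E=0$ and $F=0$.

\stmt{Lemma 2.1} Every $\SU(3)$-structure satisfies
\begin{gather*}
dE=-3\Im F,\qquad dF=-4\,\Omega\wedge E, \tag{2.1}\\
F\wedge\zeta^{12}=F\wedge\zeta^{13}=F\wedge\zeta^{23}=0,\qquad F\wedge\Omega+E\wedge\Upsilon=0. \tag{2.2}
\end{gather*}

\pf For (2.1), differentiate the definitions and use $\Omega\wedge\Upsilon=0$. Differentiating $\Upsilon\wedge\zeta^j=0$ and wedging with $\zeta^k$ gives $d\Upsilon\wedge\zeta^{jk}=0$, while $\Omega^2\wedge\zeta^{jk}=0$ by type. The last identity is the derivative of $\Omega\wedge\Upsilon=0$, combined with $3\Im\Upsilon\wedge\Upsilon=-2\Omega^3$. \done

\subsection{Extension from a Hypersurface}

Let $G$ be any $4$-dimensional Lie group, let $D$ be a small disc about the origin of the $(x,y)$-plane, and put $V=\R\,dx\oplus\g^*$. An invariant form on $D\times G$ is uniquely $\alpha_0+dy\wedge\alpha_1$ with $\alpha_0,\alpha_1\colon D\to\Lambda V$. On such forms
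$$d=d'+dy\wedge\partial_y,\qquad d'=\delta+dx\wedge\partial_x.$$
Call an invariant $\SU(3)$-structure \textit{Gaussian} if it has an $\SU(3)$-coframe in which $\omega^2=dy$ and $(\omega^1,\omega^3,\omega^4,\omega^5,\omega^6)$ is a basis of $V$ depending analytically on $(x,y)$. In that case
$$\Omega_0=\omega^{14}+\omega^{36},\qquad \Upsilon_0=i\,\zeta^1\wedge\omega^5\wedge\zeta^3.$$

\stmt{Proposition 2.2} Let $(\omega^1,\omega^3,\ldots,\omega^6)(x)$ be an analytic curve of bases of $V$ such that
\begin{equation*}
d'\Omega_0=3\Im\Upsilon_0,\qquad d'\Re\Upsilon_0=2\Omega_0^2. \tag{2.3}
\end{equation*}
Then there is a unique germ along $\{0\}\times G$ of a Gaussian nearly-K\"{a}hler structure for which these forms, with $\omega^2=dy$, are an $\SU(3)$-coframe on $\{y=0\}$.

\pf \textit{Step 1: The unknown.} Orient $V$ by the given bases. Let $\mathcal{S}$ be the set of pairs $\sigma=(\Omega_0,\Upsilon_0)$ arising from oriented bases. It is a $\mathrm{GL}^+(V)$-orbit in the real $30$-dimensional space
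$$\mathcal{N}=\Lambda^2V\oplus(\Lambda^3V\otimes\C).$$
Suppose $A\in\mathrm{GL}^+(V)$ fixes $\sigma$. It preserves $\spn(\omega^1,\omega^3,\omega^4,\omega^6)$, which is determined by $\Omega_0$, and the line $\R\omega^5$ of real $1$-forms dividing $\Upsilon_0$. Since it fixes $\Omega_0^2$, it multiplies $\omega^5$ by $\det A>0$, and hence $\zeta^{13}$ by $(\det A)^{-1}$. As $\zeta^{13}\wedge\overline{\zeta^{13}}=2\Omega_0^2$, we get $\det A=1$. So the stabilizer of $\sigma$ is the $\SU(2)$ acting on $(\zeta^1,\zeta^3)$, which fixes $\Omega$ and $\Upsilon$ as well.

Thus $\dim\mathcal{S}=25-3=22$, and Gaussian structures with this orientation are the same as analytic maps $\sigma\colon D\to\mathcal{S}$. Split their error forms as
$$(E,F)=\tau+dy\wedge\nu,$$
with $\tau$ and $\nu$ free of $dy$. Then $\tau$ depends only on $(\sigma,\partial_x\sigma)$, and it vanishes on $\{y=0\}$ exactly when (2.3) holds. The other part takes values in $\mathcal{N}$, and is
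$$\nu=\partial_y\sigma-R(\sigma,\partial_x\sigma),\qquad R=\big(d'\Omega_1+3\Im\Upsilon_1,\ d'\Upsilon_1+4\,\Omega_0\wedge\Omega_1\big).$$

\textit{Step 2: The tangent space of $\mathcal{S}$.} The four identities (2.2) are equations between complex $6$-forms. They can be written
\begin{equation*}
P(\nu)=Q(\tau), \tag{2.4}
\end{equation*}
where $P$ and $Q$ are real-linear maps to $\C^4$ depending analytically on the coframe. On the summand $\Lambda^3V\otimes\C$, the map $P$ is the wedge product with the $dy$-free parts of $\zeta^{12},\zeta^{13},\zeta^{23},\Omega$, namely
$$i\,\zeta^1\wedge\omega^5,\qquad \zeta^{13},\qquad i\,\omega^5\wedge\zeta^3,\qquad \Omega_0.$$
These are linearly independent over $\C$, and the pairing $\Lambda^3V\times\Lambda^2V\to\Lambda^5V$ is perfect. So $P$ is onto, and $\dim\ker P=30-8=22$.

Now (2.4) holds for every map $\sigma$. At a given point we may add any vector of $T_\sigma\mathcal{S}$ to $\partial_y\sigma$, and hence to $\nu$, without changing $\tau$. Therefore $T_\sigma\mathcal{S}\subset\ker P$, and by dimension
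$$T_\sigma\mathcal{S}=\ker P.$$

\textit{Step 3: The evolution.} Fix an inner product on $\mathcal{N}$, and let $\Pi_\sigma$ be the orthogonal projection onto $T_\sigma\mathcal{S}$. By the Cauchy--Kovalevskaya theorem, applied in a chart of $\mathcal{S}$, the system
$$\partial_y\sigma=\Pi_\sigma R(\sigma,\partial_x\sigma)$$
has a unique analytic solution germ with the given values on $\{y=0\}$. A Gaussian nearly-K\"{a}hler structure has $\nu=0$ and so solves this system. This proves uniqueness.

For existence, note that the solution has $\nu\perp\ker P$. By (2.4), $\nu=C\tau$ for a linear map $C$ depending analytically on $(x,y)$. The $dy$-components of (2.1) express $\partial_y\tau-d'\nu$ linearly in $\tau$ and $\nu$. Hence $\tau$ solves a homogeneous linear system
$$\partial_y\tau=C_1\,\partial_x\tau+C_0\,\tau$$
with analytic coefficients. Since $\tau=0$ on $\{y=0\}$, all its $y$-derivatives vanish there. So $\tau=0$, and then $\nu=0$. \done

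\section{Moving Frame Setup}

\subsection{Frame Adaptation}

Let $M$ be nearly-K\"{a}hler, with coisotropic principal $G$-orbits.

\stmt{Lemma 3.1} A marking $(m,e_1,e_2)$ extends to a unique $\SU(3)$-frame $(e_1,\ldots,e_6)$ at $m$. The group $G$ acts freely on the principal locus, and $\dim G=4$.

\pf Since $\Omega^2=2\ast\Omega$, the orbit is coisotropic exactly when $\Omega(e_1,e_2)=0$. So $(e_1,e_2)$ is a unitary pair, and has a unique completion to a special unitary basis. A principal isotropy group acts trivially on the normal space. It therefore fixes the whole frame, and an isometry fixing a frame is the identity. \done

We call this frame \textit{adapted}. The vectors $e_3,\ldots,e_6$ are tangent to the orbit, and the map $a\mapsto a\cdot m$ from $G$ to $Gm$ turns them into a basis of $\g$. We write $\theta=\omega^4+i\omega^5$.

\subsection{The Structure Equations along a Curve}

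Let $\gamma(x)$ be a unit-speed curve in the principal locus, normal to the orbits. For example, $\gamma$ may be a geodesic with normal initial velocity, because $g(\dot\gamma,X)$ is constant along a geodesic for each Killing field $X$. Take adapted frames along $\gamma$ with $e_1=\dot\gamma$, and parametrize the hypersurface $G\gamma$ by $(x,a)\mapsto a\cdot\gamma(x)$. Then $\omega^1=dx$, and $(\omega^3,\ldots,\omega^6)$ is a curve of bases of $\g^*$. A dot denotes $d/dx$. Define complex-valued functions $k$ and $f$ by
\begin{equation*}
\dot\theta\equiv k\,\theta+f\,\overline{\theta}\pmod{\omega^3,\omega^6}. \tag{3.1}
\end{equation*}
The nearly-K\"{a}hler equations restrict on $G\gamma$ to (2.3), where now
$$\Omega_0=dx\wedge\omega^4+\omega^{36},\qquad \Re\Upsilon_0=-dx\wedge\omega^{56}-\omega^{345},\qquad \Im\Upsilon_0=-dx\wedge\omega^{35}-\omega^{456}.$$
Separating the terms with and without $dx$, we find that (2.3) is equivalent to
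\begin{align*}
\delta\omega^{36}&=-3\,\omega^{456}, & \delta\omega^{345}&=0, \tag{3.2}\\
(\omega^{36})^{\displaystyle\cdot}&=\delta\omega^4-3\,\omega^{35}, & (\omega^{345})^{\displaystyle\cdot}&=\delta\omega^{56}+4\,\omega^{346}. \tag{3.3}
\end{align*}
We record that the first equation of (3.2) implies
\begin{equation*}
\omega^{36}\wedge(\delta\omega^4-3\,\omega^{35})=\delta(\omega^{36}\wedge\omega^4). \tag{3.4}
\end{equation*}

\stmt{Lemma 3.2} The curve $\gamma$ is a geodesic if and only if $\Im k=0$.

\pf For a Killing field $X$ of the action, $g(\nabla_{e_1}e_1,X)=-g(e_1,\nabla_{e_1}X)=0$. So $\nabla_{e_1}e_1=\kappa e_2$ for some function $\kappa$. Since $(\nabla_{e_1}J)e_1=0$, we have $\nabla_{e_1}e_4=\kappa e_5$. On $G\gamma$ we have $[e_1,e_j]=\dot e_j$ for $j\geq 3$, and $[e_4,e_5]\perp e_1$. The Koszul formula gives
$$2\kappa=\omega^5(\dot e_4)-\omega^4(\dot e_5)=\dot\omega^4(e_5)-\dot\omega^5(e_4)=-2\Im k.\quad\lozenge$$

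\stmt{Definition} The \textit{data} of a marked germ are the basis $(e_3,\ldots,e_6)$ of $\g$ at $m$ and the function $f$ of (3.1) along the geodesic with initial velocity $e_1$.

\subsection{The Acting Lie Group $G$}

Let $\vol=\omega^{3456}$. Since $\delta(\iota_X\vol)=-\operatorname{tr}(\operatorname{ad}X)\,\vol$, the Lie algebra $\g$ is unimodular exactly when $\delta$ vanishes on $\Lambda^3\g^*$. In that case Cartan's formula gives $\delta(\iota_X\iota_Y\vol)=\iota_{[X,Y]}\vol$. Now $\omega^{36}=-\iota_{e_4}\iota_{e_5}\vol$ and $\omega^{456}=\iota_{e_3}\vol$. Hence:
\begin{equation*}
\text{if $\g$ is unimodular, a basis satisfies (3.2) if and only if it is admissible.} \tag{3.5}
\end{equation*}

\stmt{Proposition 3.3} If the principal orbits are coisotropic, then $\g$ is unimodular and every adapted frame gives an admissible basis. Conversely, if $\g$ is unimodular of dimension $4$, then the principal orbits are coisotropic.

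\pf By (3.2), $\omega^{345}$ and $\omega^{456}$ are closed. Differentiating $\omega^{36}\wedge\omega^{36}=0$ and using (3.3) and (3.4) shows that $\omega^{346}$ is closed. The same statement for the marking $(m,e_2,-e_1)$ says that $\omega^{356}$ is closed. So $\g$ is unimodular, and (3.5) applies. For the converse, pull the structure back to $G$ by an orbit map. There $2\Omega^2=\delta\Re\Upsilon=0$. \done

\noindent\textit{Proof of Theorem 1.1:} (a) If $M$ is complete, it is compact by Myers' theorem. Then its isometry group is compact, and so are $G$ and its orbits. On a principal orbit, the invariant form $\Omega^2$ is either zero or a volume form. It is exact, so Stokes' theorem excludes the second case.

(b) Lemma 3.1 gives $\dim G=4$, and Proposition 3.3 gives $[e_4,e_5]=3e_3\neq0$.

(c) A compact connected non-abelian group of dimension $4$ is a finite quotient of $\SU(2)\times\mathrm{U}(1)$. By Lemma 3.1, the principal orbits are copies of $G$. \done

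\section{Local Existence and Generality}

\subsection{Proof of Theorem 1.3}

Let $\g$ be unimodular, non-abelian and $4$-dimensional, and let $\mathcal{A}$ be its set of admissible bases. The vectors $(e_4,e_5,e_6)$ identify $\mathcal{A}$ with an open subset of $\g^3$.

This set is non-empty. Otherwise every $2$-plane in $\g$ is a subalgebra. Then, for $X\neq0$, the map $\operatorname{ad}X$ acts on $\g/\R X$ as a scalar, which is zero by unimodularity. So $[X,Y]\in\R X\cap\R Y=0$ for independent $X$ and $Y$, and $\g$ is abelian. Thus $\mathcal{A}$ is a manifold of dimension $12$.

\stmt{Lemma 4.1} Given a point of $\mathcal{A}$ and an analytic germ $f$, there is a unique germ of a curve in $\mathcal{A}$ starting at that point which satisfies (3.3) and (3.1) with $\Im k=0$. The curve is analytic.

\pf At a point of $\mathcal{A}$, consider the linear map sending a tangent vector to
$$\big((\omega^{36})^{\displaystyle\cdot},\ (\omega^{345})^{\displaystyle\cdot},\ \Im k,\ f\big)\ \in\ \{\beta\in\Lambda^2\g^*\colon\beta\wedge\omega^{36}=0\}\oplus\Lambda^3\g^*\oplus\R\oplus\C.$$
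The target has dimension $5+4+1+2=12$. By (3.4) and unimodularity, it contains the values that we wish to prescribe. It suffices to show that the map is injective, for then our conditions form an analytic ODE on $\mathcal{A}$.

Take a vector in the kernel, and let $L$ be the derivation of $\Lambda\g^*$ with $L\omega^j=\dot\omega^j$. It kills $\omega^{36}$ and $\omega^{345}$. It also kills $\omega^{456}$, because $\omega^{456}=-\frac13\delta\omega^{36}$ throughout $\mathcal{A}$. A derivation that kills a non-zero decomposable form preserves the span of its factors and is trace-free there. Intersecting the three spans, we see that $L$ preserves $\R\omega^3$, $\R\omega^6$ and $\spn(\omega^4,\omega^5)$. Its traces on these subspaces add to zero in pairs, so they all vanish. Thus $\dot\omega^3=\dot\omega^6=0$ and $\dot\theta=k\theta+f\overline\theta$ with $\Re k=0$. As $\Im k=0$ and $f=0$, we get $L=0$. \done

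\noindent\textit{Proof of Theorem 1.3:} Given an admissible basis and an analytic germ $f$, take the curve of Lemma 4.1 and put $\omega^1=dx$. By (3.5) it satisfies (3.2) as well as (3.3), hence (2.3). Proposition 2.2 extends it to an invariant nearly-K\"{a}hler structure on $D\times G$. The action is free and proper, so $G$ is closed in the isometry group. The orbits are coisotropic by Proposition 3.3. On $\{y=0\}$ our coframe is the adapted one for $(e_1,e_2)=(\partial_x,\partial_y)$, and the curve $x\mapsto(x,0,1)$ is a geodesic by Lemma 3.2. So the structure has the given data.

Conversely, take any marked germ. Let $\gamma$ be its geodesic, and use the analytic equivariant parametrization
$$(x,y,a)\mapsto a\cdot\exp_{\gamma(x)}(y\,e_2)$$
of a neighborhood of $Gm$ by $D\times G$. By the Gauss lemma, $dy$ is a unit covector orthogonal to $V$. Since $\SU(3)$ is transitive on $\mathbb{S}^5$, the structure is Gaussian. By Lemmas 3.2 and 4.1, the data determine its adapted coframe on $\{y=0\}$. By Proposition 2.2, they determine the germ. This proves (b).

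Part (a) follows from Proposition 3.3, part (b), and $\mathcal{A}\neq\emptyset$. \done

\subsection{The Three Types}

For an admissible basis we have $\delta\theta(e_4,e_5)=0$. So there are unique $q_1,q_2,s_1,s_2,c\in\C$ with
\begin{equation*}
\delta\theta=\omega^3\wedge(-is_1\theta+q_2\overline\theta)+\omega^6\wedge(s_2\theta+iq_1\overline\theta)+c\,\omega^{36}. \tag{4.1}
\end{equation*}
The coefficients are named so as to agree with \cite{Mad}, as we check in the appendix.

\stmt{Definition (Madnick)} A principal point, or an admissible basis, is of:

$\bullet$ \textit{Type I} if $q_1,q_2,s_1,s_2$ all vanish.

$\bullet$ \textit{Type II} if $\langle q_1,q_2\rangle=\langle s_1,s_2\rangle\neq0$, with $|q_1|=|s_2|$ and $|q_2|=|s_1|$.

$\bullet$ \textit{Type III} if $\langle q_1,q_2\rangle=\langle s_1,s_2\rangle=0$ and it is not of Type I.

\noindent A structure has a given Type if all its principal points do.

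\medskip

The choice of $(e_1,e_2)$ is immaterial. A rotation fixes $s_1,s_2$ and multiplies $q_1,q_2$ by a common phase, while $e_2\mapsto-e_2$ sends $(q_1,q_2,s_1,s_2)$ to $(\overline q_1,-\overline q_2,\overline s_1,-\overline s_2)$.

\stmt{Lemma 4.2} Consider an admissible basis of a unimodular $\g$.

(a) It has exactly one Type, and that is II if and only if $\langle s_1,s_2\rangle\neq0$.

(b) If it is of Type I, then $\delta\theta=0$.

(c) If it is of Type II, then $\g$ has trivial center.

\pf (a) The $4$-forms $\delta\theta\wedge\delta\theta$ and $\delta\theta\wedge\delta\overline\theta$ lie in $\delta(\Lambda^3\g^*\otimes\C)=0$. By (4.1), their vanishing reads
$$q_1s_1=q_2s_2,\qquad \langle q_1,q_2\rangle=\langle s_1,s_2\rangle.$$
If $\langle s_1,s_2\rangle=0$, the Type is I or III. Otherwise, the first relation gives $(q_1,q_2)=\lambda(s_2,s_1)$ for some $\lambda\in\C$, and the second gives $|\lambda|=1$.

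(b) Here $\delta\theta=c\,\omega^{36}$, so $0=\delta^2\theta=-3c\,\omega^{456}$.

(c) Suppose $Z=ae_3+be_6+w$ is central and non-zero, with $w\in\spn(e_4,e_5)$. Since $[e_4,e_5]\neq0$, we have $(a,b)\neq(0,0)$. The $\theta$-coefficient of $\iota_Z\delta\theta=0$ is $bs_2-ias_1=0$. Hence $\langle s_1,s_2\rangle=0$. \done

\subsection{Type I}

\stmt{Proposition 4.3} A structure is of Type I if and only if $\g\cong\mathfrak{h}_3\oplus\R$.

\pf If $\g\cong\mathfrak{h}_3\oplus\R$, then $[\g,\g]$ is a line, so it equals $\R e_3$ for every admissible basis. Thus $\delta\theta=0$.

Conversely, let the structure be of Type I. Along a normal geodesic, $\omega^4(x)$ and $\omega^5(x)$ are closed for every $x$, by Lemma 4.2(b). Suppose the space of closed elements of $\g^*$ has dimension $2$. Then $\omega^{45}(x)$ stays in a fixed line, so $\omega^5\wedge(\omega^{345})^{\displaystyle\cdot}=0$. Also $\omega^5\wedge\delta\omega^{56}=0$, since $\omega^5$ is closed. Now (3.3) gives $\omega^5\wedge\omega^{346}=0$, which is false.

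So that space has dimension at least $3$, and $[\g,\g]=\R e_3$. It follows that $[X,e_3]=\operatorname{tr}(\operatorname{ad}X)\,e_3=0$ for all $X$. The bracket is therefore given by a non-zero $2$-form on the $3$-dimensional space $\g/\R e_3$. Such a form has rank $2$, so $\g\cong\mathfrak{h}_3\oplus\R$. \done

\noindent\textit{Proof of Theorem 1.2(a):} By Proposition 4.3, the Type I structures are those for which $G$ has universal cover $\mathrm{H}_3\times\R$. This group is unimodular and non-abelian, so Theorem 1.3 gives existence and generality. Theorem 1.1(c) gives incompleteness. \done

\subsection{Type II}

\stmt{Proposition 4.4} A unimodular Lie algebra with an admissible basis of Type II is solvable, and such Lie algebras exist.

\pf A non-solvable Lie algebra of dimension $4$ has a $3$-dimensional Levi factor. That factor acts trivially on the $1$-dimensional radical, so the radical is central. Lemma 4.2(c) excludes this.

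For an example, put $\chi=\omega^5+\omega^6$ and define
$$\delta\chi=0,\qquad \delta\omega^3=3\,\chi\wedge\omega^4,\qquad \delta\omega^4=\chi\wedge\omega^6,\qquad \delta\omega^6=\chi\wedge\omega^3.$$
This is a semidirect product $\R^3\rtimes\R$ by a trace-free matrix, so it is unimodular. We have $[e_4,e_5]=3e_3$, and
$$\delta\theta=i\,\omega^3\wedge\omega^5-\omega^6\wedge\omega^5+i\,\omega^{36}.$$
Comparison with (4.1) gives $s_1=s_2=i/2$, so the Type is II. \done

\noindent\textit{Proof of Theorem 1.2(b):} By Lemma 4.2(a), Type II is an open condition on $\mathcal{A}$. A marked germ is thus of Type II exactly when its initial basis is, and there is no condition on $f$. Theorem 1.3 and Proposition 4.4 give existence, generality and solvability. Theorem 1.1(c) gives incompleteness. \done

\subsection{Type III}

\noindent\textit{Proof of Theorem 1.2(c):} Let $G$ be any finite quotient of $\mathbb{S}^3\times\mathbb{S}^1$. Its Lie algebra $\mathfrak{su}(2)\oplus\mathfrak{u}(1)$ is unimodular and non-abelian. It has a non-trivial center, and its closed $1$-forms make up only a line. By Lemma 4.2, every admissible basis is of Type III. So all the structures given by Theorem 1.3 for this group are of Type III. \done

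\section{Appendix: The Torsion Functions}

In \cite{Mad}, the forms $\alpha,\xi_0,\ldots,\xi_3$ of the $\SU(3)$-connection are expanded in an adapted coframe. The coefficients are called
$$T=(p_1,p_2,p_3,p_4,q_1,q_2,r,h_1,h_2,h_3,h_4)\in\C^7\oplus\R^4,$$
and the Types are defined using $q_1$, $q_2$, $s_1=h_1+3+ih_3$ and $s_2=h_2+ih_4$. With $\eta=\omega^1+i\omega^2$, the third row of the structure equations \cite[(4.3)]{Mad} is
\begin{equation*}
d\theta=i\alpha\wedge\theta-\xi_0\wedge\eta-\xi_3\wedge\overline\eta-2\xi_2\wedge\omega^3-2i\xi_1\wedge\omega^6-i\omega^3\wedge\theta+i\eta\wedge\omega^6. \tag{5.1}
\end{equation*}
On an orbit, both $\eta$ and the connection form $\phi$ of the orbit space vanish, and the expansions \cite[(4.7), (4.9)]{Mad} become
\begin{align*}
\alpha&=-(h_1+1)\,\omega^3+h_4\omega^6,\\
2\xi_1&=-ih_2\theta+q_1\overline\theta+p_1\omega^3+p_2\omega^6,\\
2\xi_2&=(h_3-i)\,\theta+q_2\overline\theta-ip_2\omega^3+p_3\omega^6.
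\end{align*}
Substituting in (5.1) gives exactly (4.1), with $c=p_3-ip_1$. So our Types are those of \cite{Mad}.

The second and fourth rows give, in the same way,
\begin{align*}
\delta\omega^3&=-3\,\omega^{45}+2h_2\,\omega^{36}+\Re\big[(-ip_2\,\omega^3+(p_3+4p_4)\,\omega^6)\wedge\overline\theta\,\big], \tag{5.2}\\
\delta\omega^6&=-2h_3\,\omega^{36}+\Re\big[((ip_1-4p_4)\,\omega^3+ip_2\,\omega^6)\wedge\overline\theta\,\big].
\end{align*}
Hence every component of $T$ other than $r$ can be read off from the structure constants of the admissible basis. The $\overline\theta$-coefficients of $\xi_0$ and $\xi_3$ are $p_4$ and $-ir$, so contracting (5.1) with $e_1$ gives
$$f=p_4-ir.$$

Write $dr\equiv r'\eta+r''\overline\eta$ modulo $\phi$, and likewise for $p_4$. Theorems 5.4, 5.9 and 5.15 of \cite{Mad} also prescribe $T$ and the free derivative $r''$ at one point, in coordinates suited to each Type. Our construction does this uniformly.

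\stmt{Proposition 5.1} Let $T_0$ be any value of $T$ for which (4.1) and (5.2) satisfy the necessary condition $\delta^2=0$, and let $b\in\C$. Then some marked germ has $T=T_0$ and $r''=b$ at its marking.

\pf The formulas define a Lie algebra with an admissible basis. It is unimodular: the sum $\sum_j\delta\omega^j(X,e_j)$ equals $2h_3-2h_3$ for $X=e_3$, equals $2h_2-2h_2$ for $X=e_6$, and consists of two cancelling $p_2$-terms for $X\in\spn(e_4,e_5)$. Since $p_4$ is an analytic function on $\mathcal{A}$, we may put $f=p_4-ir(x)$ in the ODE of Lemma 4.1. Thus $r$ may be any analytic function along the geodesic, where $\dot r=r'+r''$.

It remains to see that $r'$ is determined by $T$. The $\eta\wedge\overline\eta\wedge\overline\theta$-component of the derivative of (5.1) expresses $ir'+p_4''$ as a polynomial in $T$. The ODE of Lemma 4.1 expresses the derivative of each structure constant in each normal direction, and hence $p_4''$, in terms of $T$. So the choice of $\dot r(0)$ prescribes $r''$. \done

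\begin{thebibliography}{99}

\bibitem{Bar} C. B\"{a}r. Real Killing spinors and holonomy. \textit{Comm. Math. Phys.} 154 (1993), 509--521.

\bibitem{Bry} R. L. Bryant. Nonembedding and nonextension results in special holonomy. In \textit{The Many Facets of Geometry}, Oxford Univ. Press, 2010. arXiv:1205.7023.

\bibitem{Con} D. Conti. Embedding into manifolds with torsion. \textit{Math. Z.} 268 (2011), 725--751. Numbering as in arXiv:0812.4186.

\bibitem{CS} D. Conti and S. Salamon. Generalized Killing spinors in dimension 5. \textit{Trans. Amer. Math. Soc.} 359 (2007), 5319--5343.

\bibitem{DK} D. DeTurck and J. Kazdan. Some regularity theorems in Riemannian geometry. \textit{Ann. Sci. \'{E}cole Norm. Sup.} 14 (1981), 249--260.

\bibitem{FIMU} M. Fern\'{a}ndez, S. Ivanov, V. Mu\~{n}oz and L. Ugarte. Nearly hypo structures and compact nearly K\"{a}hler 6-manifolds with conical singularities. \textit{J. London Math. Soc.} 78 (2008), 580--604.

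\bibitem{FH} L. Foscolo and M. Haskins. New $\mathrm{G}_2$-holonomy cones and exotic nearly K\"{a}hler structures on $S^6$ and $S^3\times S^3$. \textit{Ann. of Math.} 185 (2017), 59--130.

\bibitem{Gray} A. Gray. The structure of nearly K\"{a}hler manifolds. \textit{Math. Ann.} 223 (1976), 233--248.

\bibitem{Mad} J. Madnick. Nearly-K\"{a}hler 6-manifolds of cohomogeneity two: local theory. arXiv:1710.05254, version dated October 2018.

\bibitem{RC} R. Reyes Carri\'{o}n. \textit{Some special geometries defined by Lie groups}. D.Phil. thesis, Oxford, 1993.

\bibitem{Sto} S. Stock. Gauge deformations and embedding theorems for special geometries. arXiv:0909.5549.

\bibitem{Zhou} Y. Zhou. A gluing construction for nearly K\"{a}hler and nearly parallel $\mathrm{G}_2$-structures. arXiv:2612.29430.

\end{thebibliography}

\end{document}
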